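\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BQ}[2]{\Q(\sqrt{#1},\sqrt{#2})}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Short proofs for Pythagoras numbers]{Short proofs for Pythagoras numbers in biquadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kr\'asensk\'y, Ra\v{s}ka and Sgallov\'a proved that the ring of integers of $\BQ pq$ has Pythagoras number $7$ whenever $p\equiv2$ and $q\equiv3\pmod4$ are coprime, square-free and greater than $7$. We give a half-page proof without case distinctions, which also covers many non-coprime pairs. It replaces the trace by a linear functional for which an integral basis is orthogonal. We also reprove their general lower bounds $5$ and $6$, briefly and without a computer.
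\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Four squares are enough to write any positive integer, and the number $7$ shows that three are not. In another commutative ring $R$, one asks the same question about those elements which are sums of squares at all. The \emph{length} $\ell(\alpha)$ of such an element is the least number of squares with sum $\alpha$, and the supremum of all lengths is the \emph{Pythagoras number} $\PP(R)$. This paper concerns the ring of integers $\OO_K$ of a biquadratic field $K$, always assumed to be totally real.

\subsection{Earlier work}

Scharlau \cite{Sch} showed that Pythagoras numbers of totally real orders are unbounded. Kala and Yatsyna \cite{KY} bounded them in terms of the degree; in degree four their bound is $7$. Real quadratic orders were treated by Peters \cite{Pe} and by Cohn and Pall \cite{CP}, among others.

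The main theorem of Kr\'asensk\'y, Ra\v{s}ka and Sgallov\'a \cite[Theorems 1.1 and 5.3]{KRS} says that the bound $7$ is attained in an explicit infinite family of biquadratic fields. They also obtained lower bounds for general biquadratic fields, and the upper bound $5$ when $\sqrt5\in K$. He and Hu \cite{HH} proved the same upper bound when $\sqrt2\in K$. Tinkov\'a \cite{Ti2} found a second family with $\PP(\OO_K)=7$. By her work and that of Dombek \cite{Do}, one now knows $\PP(\OO_K)\geq6$ if $K$ contains none of $\sqrt2,\sqrt3,\sqrt5$, except possibly for $\BQ6{14}$. The lower bounds in \cite{KRS,Ti2,Do} are proved by comparing traces and analysing the configurations which remain, with a computer for some small fields.

\subsection{The results}

Our main purpose is a short proof of the following statement.

\begin{theorem}\label{th:seven}
Let $p\equiv2$ and $q\equiv3\pmod4$ be square-free positive integers and put $g=\gcd(p,q)$. If $p\geq10g$ and $q\geq g(g+10)$, then $\PP(\OO_K)=7$ for $K=\BQ pq$. Consequently, the value $7$ occurs for infinitely many biquadratic fields.
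\end{theorem}
\begin{proof}
Combine Proposition \ref{pr:seven} with the Kala--Yatsyna bound, Theorem \ref{th:KY}. For the last claim, take $p=10$ and any prime $q\equiv3\pmod4$ with $q\geq11$.
\end{proof}

For $g=1$ this is exactly the family of \cite[Theorem 5.3]{KRS}, and we use the same element of length $7$. The original proof first finds an element of length $6$ in five steps, and reduces to it in five more. The difficulty is that $\frac12(\sqrt p+\sqrt{pq})$ is not orthogonal to $\sqrt p$ under the trace form, so the sizes, signs and parities of their coefficients have to be followed together.

We use instead the first coordinate in the integral basis which for $g=1$ reads
\[
1,\qquad \sqrt p,\qquad 1+\sqrt q,\qquad \tfrac12\sqrt p\,(1+\sqrt q).
\]
This coordinate vanishes on the product of any two distinct basis elements. On a sum of squares it is therefore a diagonal form in unconstrained integers, and one equation fixes the sizes of all coefficients at once.

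Such a functional has the form $\Tr(\delta\,\cdot\,)$ with $\delta$ a totally positive element of the codifferent. These are an established tool, see \cite{KY,Ti1}. Showing by divisibility that certain coefficients cannot all vanish is also done in \cite{KRS,Ti2}. What we add is the choice of the functional, which removes the rest of the argument.

We also reprove the other lower bounds of that paper, \cite[Theorem 1.2]{KRS}.

\begin{theorem}\label{th:general}
Let $K$ be a biquadratic field.
\begin{enumerate}
\item We have $\PP(\OO_K)\geq5$ unless $K=\BQ ms$ with $(m,s)$ one of
\[
(2,3),\ (2,5),\ (2,7),\ (3,5),\ (3,7),\ (5,6),\ (5,7).
\]
\item For each square-free $m>7$, only finitely many $K\ni\sqrt m$ have $\PP(\OO_K)\leq5$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) consists of Propositions \ref{pr:B123}, \ref{pr:B4} and \ref{pr:235}. Part (2) follows from Proposition \ref{pr:plusone} and Theorem \ref{th:quadratic}.
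\end{proof}

In \cite{KRS}, part (1) depends on a seventeen-item list of computer verifications, and part (2) is divided into twelve families. Here no computer is needed, and part (2) has a single proof. Our elements of large length are taken from or modelled on those in \cite{KRS,Ti2,Do}. We contribute nothing to the upper bounds, and we do not reprove the stronger results of \cite{Ti2,Do}.

\subsection{Organisation of the paper}

Section \ref{se:prelim} states the quoted results and introduces the basis. Section \ref{se:seven} completes the proof of Theorem \ref{th:seven}. Sections \ref{se:five} and \ref{se:six}, which are not needed for it, contain the two parts of Theorem \ref{th:general}.

\section{Preliminaries}\label{se:prelim}

We quote two facts about Pythagoras numbers, both older than \cite{KRS} and used there in the same way.

\begin{theorem}[{\cite[Corollary 3.3]{KY}}]\label{th:KY}
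Every order $\OO$ in a totally real quartic field satisfies $\PP(\OO)\leq7$.
\end{theorem}

\begin{theorem}[\cite{Pe}, and \cite{CP} for $m=13$]\label{th:quadratic}
If $m>7$ is square-free, then $\PP(\OO_{\Q(\sqrt m)})=5$.
\end{theorem}

For vectors we write $x\cdot y=\sum x_iy_i$, so a representation of $\alpha$ by $n$ squares is a vector $x\in\OO_K^n$ with $x\cdot x=\alpha$. For $a\in\Z^n$ put $|a|^2=a\cdot a$. The unit vectors of $\Z^n$ are the standard basis vectors and their negatives. Hence two of them are orthogonal unless they agree up to sign, and we have the following.

\begin{observation}\label{ob:count}
If $z\in\Z^n$ is orthogonal to $j$ orthonormal vectors of $\Z^n$, then $|z|^2$ is a sum of $n-j$ squares in $\Z$. Thus $n\geq j+3$ if $|z|^2=3$, and $n\geq j+4$ if $|z|^2=7$.
\end{observation}

\subsection{Types of biquadratic fields}\label{ss:types}

Let $p,q,r>1$ be the square-free integers whose square roots lie in $K$. Put $g=\gcd(p,q)$, so that $r=pq/g^2$. They can be labelled so that one of the following holds, with congruences modulo $4$ and names as in \cite{KRS}:
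\[
\begin{array}{lll}
\text{(B1)} & q\equiv3,\ p\equiv r\equiv2, & p<r;\\
\text{(B2,3)} & q\equiv1,\ p\equiv r\not\equiv1, & p<r;\\
\text{(B4)} & p\equiv q\equiv r\equiv1, & p<q<r.
\end{array}
\]
Note that $g$ is odd. By \cite{Wi}, in types (B1) and (B2,3) we have
\[
\OO_K=\OO_{\Q(\sqrt q)}\oplus\Z\sqrt p\oplus\Z\,\tfrac{\sqrt p+\sqrt r}{2}.
\]
In type (B4), an integral basis is $1,\frac{1+\sqrt p}2,\frac{1+\sqrt q}2,\frac{1\pm\sqrt p+\sqrt q+\sqrt r}4$, where $g\equiv\pm1\pmod4$.

\subsection{An orthogonal integral basis}\label{ss:basis}

Put $e=2g$ in type (B1) and $e=g$ in type (B2,3). In both types define
\[
f=\frac pe,\qquad h=\frac{e(q-g^2)}{4g^2},\qquad \omega=\frac{g+\sqrt q}{2g}.
\]
The numbers $e,f$ are coprime positive integers, since $ef=p$ is square-free. Also $h$ is a positive integer: $q/g-g$ is positive because $r>p$, it is even, and it is divisible by $4$ if $q\equiv1\pmod4$. As $\Z[e\omega]=\OO_{\Q(\sqrt q)}$, the elements
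\[
1,\qquad\theta=\sqrt p,\qquad\eta=e\omega,\qquad\zeta=\theta\omega=\tfrac{\sqrt p+\sqrt r}2
\]
form an integral basis. From $e\omega^2=h+\eta$ we get the multiplication table
\begin{gather*}
\theta^2=ef,\qquad\eta^2=e(h+\eta),\qquad\zeta^2=f(h+\eta),\\
\theta\eta=e\zeta,\qquad\theta\zeta=f\eta,\qquad\eta\zeta=h\theta+e\zeta.
\end{gather*}
Write $[\alpha_0,\alpha_1,\alpha_2,\alpha_3]$ for $\alpha=\alpha_0+\alpha_1\theta+\alpha_2\eta+\alpha_3\zeta$. If $x=a+b\theta+c\eta+d\zeta$ with $a,b,c,d\in\Z^n$, then $x\cdot x=\alpha$ means
\begin{align}
|a|^2+ef|b|^2+eh|c|^2+fh|d|^2&=\alpha_0,\tag{E0}\label{E0}\\
2\,a\cdot b+2h\,c\cdot d&=\alpha_1,\tag{E1}\label{E1}\\
2\,a\cdot c+2f\,b\cdot d+e|c|^2+f|d|^2&=\alpha_2,\tag{E2}\label{E2}\\
2\,a\cdot d+2e\,b\cdot c+2e\,c\cdot d&=\alpha_3.\tag{E3}\label{E3}
\end{align}
Whenever an element $\alpha$ has been chosen, $a,b,c,d$ denote the vectors belonging to an arbitrary representation of $\alpha$ by $n$ squares.

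\section{Fields with Pythagoras number 7}\label{se:seven}

\begin{proposition}\label{pr:seven}
Under the assumptions of Theorem \ref{th:seven}, we have $\ell(\alpha)=7$ for
\[
\alpha=7+(1+\sqrt p)^2+(g+\sqrt q)^2+\Bigl(\frac{\sqrt p+\sqrt r}2\Bigr)^2.
\]
\end{proposition}
\begin{proof}
The field has type (B1), so $e$ is even and $f$ is odd. The assumptions say that $f,h\geq5$. The element
\[
\alpha=7+(1+\theta)^2+\eta^2+\zeta^2=[\,8+ef+eh+fh,\ 2,\ e+f,\ 0\,]
\]
is a sum of seven squares, and we must show $n\geq7$.

None of $b,c,d$ is zero: $b=0$ gives $h\mid1$ in \eqref{E1}, while in \eqref{E2}, $c=0$ gives $f\mid e$ and $d=0$ gives $2\mid f$. Since $ef$, $eh$ and $fh$ exceed $8$, equation \eqref{E0} forces
\[
|b|=|c|=|d|=1,\qquad|a|^2=8.
\]
In particular, $a\cdot b$ and $a\cdot c$ are at most $2$ in absolute value. Now \eqref{E1} and \eqref{E2} read $a\cdot b+h\,c\cdot d=1$ and $a\cdot c+f\,b\cdot d=0$, so
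\[
a\cdot b=1,\qquad c\cdot d=a\cdot c=b\cdot d=0.
\]
As $a$ is orthogonal to $c$ but not to $b$, we have $b\neq\pm c$, that is, $b\cdot c=0$. Then \eqref{E3} gives $a\cdot d=0$. Hence $b,c,d$ are orthonormal, $a-b$ is orthogonal to them, and $|a-b|^2=7$. By Observation \ref{ob:count}, $n\geq3+4$.
\end{proof}

\section{Five is a lower bound outside seven fields}\label{se:five}

If $K$ contains none of $\sqrt2,\sqrt3,\sqrt5$, we repeat the argument of Section \ref{se:seven} with $3$ in place of $7$ and with two irrational squares. The remaining fields are treated over their small quadratic subfield.

\subsection{Fields containing none of $\sqrt2$, $\sqrt3$, $\sqrt5$}

\begin{proposition}\label{pr:B123}
If $K$ has type (B1) or (B2,3) and contains none of $\sqrt2,\sqrt3,\sqrt5$, then $\PP(\OO_K)\geq5$.
\end{proposition}
\begin{proof}
We have $ef=p\geq6$. If $h=1$, then $q=g^2+2g$ or $q=g^2+4g$, so $q\neq3,5$ implies $e\geq3$. Put $N=e|c|^2+f|d|^2$; by \eqref{E2}, $N\equiv\alpha_2\pmod2$.

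\textbf{(A) $h\geq2$.} Let $\mu=\min(e,f)$, so that $\mu(h+\eta)$ is $\eta^2$ or $\zeta^2$. Take
\[
\alpha=3+(1+\theta)^2+\mu(h+\eta)=[\,4+ef+h\mu,\ 2,\ \mu,\ 0\,].
\]
By \eqref{E1}, $a,b\neq0$. By \eqref{E2}, $N\neq0$, so $N-\mu$ is even and nonnegative. Equation \eqref{E0} reads
\[
(|a|^2-1)+ef(|b|^2-1)+h(N-\mu)=3,
\]
whence $|b|=1$, $N=\mu$ and $|a|^2=4$. Thus one of $c,d$ vanishes and the other is a unit vector $y$. The other equations give $a\cdot b=1$ and $a\cdot y=b\cdot y=0$. Observation \ref{ob:count} with $z=a-b$ yields $n\geq5$.

\textbf{(B) $h=1$, $f\geq3$.} Take
\[
\alpha=3+\eta^2+(1+\zeta)^2=[\,4+e+f,\ 0,\ e+f,\ 2\,].
\]
By \eqref{E3}, $a,d\neq0$. By \eqref{E2}, $c\neq0$, because $f\nmid e$. So the even number $N-e-f=e(|c|^2-1)+f(|d|^2-1)$ is either $0$ or at least $4$. Equation \eqref{E0} reads $(|a|^2-1)+ef|b|^2+(N-e-f)=3$, whence $b=0$, $|c|=|d|=1$ and $|a|^2=4$. The other equations give $c\cdot d=a\cdot c=0$ and $a\cdot d=1$. Observation \ref{ob:count} with $z=a-d$ yields $n\geq5$.

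\textbf{(C) $h=1$, $f\leq2$.} Take
\[
\alpha=3+\zeta^2+(1+\zeta)^2=[\,4+2f,\ 0,\ 2f,\ 2\,].
\]
Again $a,d\neq0$ by \eqref{E3}, so \eqref{E0} gives $ef|b|^2+e|c|^2\leq3+f\leq5$. Since $f$ divides $|c|^2$ by \eqref{E2} and $ef\geq6$, we get $b=c=0$. The equations become $|d|^2=2$, $|a|^2=4$, $a\cdot d=1$. We may assume $d=(1,1,0,\dots,0)$. Then $\{a_1,a_2\}=\{0,1\}$, and the other entries of $a$ represent $3$. Hence $n\geq5$.
\end{proof}

\begin{proposition}\label{pr:B4}
If $K$ has type (B4) and $\sqrt5\notin K$, then $\PP(\OO_K)\geq5$.
\end{proposition}
\begin{proof}
Define $e=g$, $h$, $\omega$ and $\eta$ as in type (B2,3), but put
\[
f=\frac{p-g^2}{4g},\qquad\theta=\frac{g+\sqrt p}2,\qquad\zeta=\theta\omega=\frac{g+\sqrt p+\sqrt q+\sqrt r}4.
\]
Then $1,\theta,\eta,\zeta$ is again an integral basis. The integers $f,h$ satisfy $0<f<h$ since $p<q<r$, and $ef\geq2$ since $p=e^2+4ef\neq5$. Three products in the table change:
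\[
\theta^2=e(f+\theta),\qquad\theta\zeta=f\eta+e\zeta,\qquad\zeta^2=(f+\theta)(h+\eta).
\]
Therefore \eqref{E0} and \eqref{E2} remain valid, while the left sides of \eqref{E1} and \eqref{E3} increase by $e|b|^2+h|d|^2$ and by $2e\,b\cdot d+e|d|^2$, respectively.

Take $\alpha=3+\theta^2+\eta^2=[\,3+ef+eh,\ e,\ e,\ 0\,]$. As $e$ is odd, the last three equations show that $|d|^2$ is even and $|b|^2,|c|^2$ are odd. In
\[
|a|^2+ef(|b|^2-1)+eh(|c|^2-1)+fh|d|^2=3,
\]
each term after the first is thus $0$ or at least $4$. So $|b|=|c|=1$, $d=0$ and $|a|^2=3$. The other equations give $a\cdot b=a\cdot c=b\cdot c=0$, and Observation \ref{ob:count} yields $n\geq5$.
\end{proof}

\subsection{Fields containing one of $\sqrt2$, $\sqrt3$, $\sqrt5$}

Let $m\in\{2,3,5\}$ and $R=\OO_{\Q(\sqrt m)}$. A bar denotes conjugation in $\Q(\sqrt m)$, and $\prec$, $\preceq$ denote inequalities valid in both embeddings. Put $\rho=1+\sqrt2$ and $\varphi=\frac{1+\sqrt5}2$. For $m=3,5$, every irrational element of $R$ has a conjugate of absolute value at least $\varphi$.

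The \emph{Gram triple} of $u,v\in R^n$ is $(u\cdot u,\,u\cdot v,\,v\cdot v)$. We need four examples:
\[
\begin{array}{c|l|l|l}
m&u&v&(A,B,C)\\\hline
2&(\sqrt2,0,1,\rho,\sqrt2\rho)&(1,\rho,0,0,0)&(12+6\sqrt2,\ \sqrt2,\ 4+2\sqrt2)\\
2&(\sqrt2,2,1,\rho,\sqrt2)&(1,\rho,0,0,0)&(12+2\sqrt2,\ 2+3\sqrt2,\ 4+2\sqrt2)\\
3&(1,0,1,1,2+\sqrt3)&(1,1,0,0,0)&(10+4\sqrt3,\ 1,\ 2)\\
5&(1,0,1,\varphi,\varphi)&(1,1,0,0,0)&(5+\sqrt5,\ 1,\ 2)
\end{array}
\]
They are read off from the elements in \cite[Subsections 6.5 and 7.1]{KRS}, which is also the source of the shift by $\lfloor\sqrt s\rfloor$ below. The link between Pythagoras numbers and binary forms over a subfield is used in \cite{KRS,HH,KrY}. We shall see that the Cauchy--Schwarz inequality can replace the computer verifications.

\begin{lemma}\label{le:triples}
None of these four triples is the Gram triple of two vectors $u,v\in R^4$.
\end{lemma}
\begin{proof}
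Suppose otherwise. If $m=2$, some entry of $v$ has an irrational square. Comparing traces, we get $v=(1,\rho,0,0)$ up to order and signs. Then $u_1\equiv\sqrt2+\rho u_2\pmod2$, and since $1+\rho^2=2\sqrt2\rho$,
\[
u_1^2+u_2^2\equiv2+2\sqrt2\rho\,u_2(1+u_2)\equiv2\pmod4.
\]
So $u_3^2+u_4^2\equiv2+2\sqrt2\pmod4$. This is impossible, as the squares modulo $4$ are $0$, $1$, $2$ and $3+2\sqrt2$.

If $m=3$ or $5$, then $v=(1,1,0,0)$ up to order and signs, because $\varphi^2>2$. Thus $u_1+u_2=1$, and $z=2u_1-1$ satisfies
\[
z^2+2(u_3^2+u_4^2)=2A-1.
\]
Traces restrict $\pm z$ to $1,\,3,\,1\pm2\sqrt3$ for $m=3$, and to $1,\,3,\,\sqrt5,\,2\pm\sqrt5$ for $m=5$. Of these, only $z=\pm1$ has $z^2\preceq2A-1$. Hence $u_3^2+u_4^2=A-1$, which has norm $33$ or $11$. A prime of norm $11$ divides this sum of two squares exactly once, although $-1$ is not a square modulo $11$. This is a contradiction.
\end{proof}

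Any biquadratic field containing $\sqrt m$ is $\BQ ms$ with $s$ square-free and $m\nmid s$. The seven exceptions of Theorem \ref{th:general} are exactly the fields with $s<10$.

\begin{proposition}\label{pr:235}
Let $K=\BQ ms$, where $m\in\{2,3,5\}$ and $s\geq10$ is square-free with $m\nmid s$. Then $\PP(\OO_K)\geq5$.
\end{proposition}
\begin{proof}
By Subsection \ref{ss:types}, $\OO_K=R\oplus R\xi$, where $\xi^2=t\xi+k$ as follows, with $j=\lfloor\sqrt s\rfloor$:
\[
\begin{array}{c|c|c|c|l}
m&s\bmod4&\xi&t&k\\\hline
2,3,5&1&(1+\sqrt s)/2&1&(s-1)/4\geq3\\
2&3&(1+\sqrt s)/\sqrt2&\sqrt2&(s-1)/2\geq5\\
3&3&(\sqrt3+\sqrt s)/2&\sqrt3&(s-3)/4\geq2\\
3&2&(1+\sqrt3)\sqrt s/2&0&(2+\sqrt3)s/2\\
5&2,3&j+\sqrt s&2j&s-j^2
\end{array}
\]
Let $(A,B,C)$ be the triple belonging to $m$; for $m=2$ take the first one if $k\geq5$ and the second otherwise. Then $\alpha=A+2B\xi+C\xi^2$ is a sum of five squares. If $\alpha=x\cdot x$ with $x=u+v\xi$ and $u,v\in R^n$, comparing the coefficients of $1$ and $\xi$ shows that the Gram triple of $u,v$ is
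\[
\bigl(A-k\gamma,\ B-\tfrac12t\gamma,\ C+\gamma\bigr)
\]
for some $\gamma\in R$. By Lemma \ref{le:triples}, it suffices to prove $\gamma=0$.

We have $v\neq0$, since otherwise $\gamma=-C$ and $u\cdot v=B+\frac12tC>0$. This and the Cauchy--Schwarz inequality give
\begin{gather}
-C\prec\gamma\preceq A/k,\label{eq:box}\\
\bigl(B-\tfrac12t\gamma\bigr)^2\preceq(A-k\gamma)(C+\gamma).\label{eq:CS}
\end{gather}
In each embedding, the real numbers which satisfy \eqref{eq:CS} in place of $\gamma$ form an interval containing $0$.

In the first four rows, moreover, $\gamma\in2R$. For $t=1,\sqrt3$ this follows from $t\gamma\in2R$. In the second and fourth rows, $\gamma$ and $k\gamma$ are differences of sums of squares in $\Z[\sqrt m]$, so each is $0$ or $1$ modulo $2$. But $\gamma\equiv1$ would give $t\gamma\equiv\sqrt2$ in the second row and $k\gamma\equiv\sqrt3$ in the fourth.

\textbf{(A) $m=2$.} Put $\delta=\gamma/C$. As $C=2\sqrt2\rho$, we have $\delta=y+z/\sqrt2$ with $y,z\in\Z$. If $k\geq5$, then $A=3C$, and \eqref{eq:box} gives $-1\prec\delta\preceq\frac35$. This forces $y=z=0$.

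Otherwise $t=1$ and $k\in\{3,4\}$, and \eqref{eq:CS} becomes
\[
\bigl(\sqrt2-\tfrac12-\tfrac12\delta\bigr)^2\preceq(5-2\sqrt2-k\delta)(1+\delta).
\]
In the identity embedding this fails at $1/\sqrt2$ and at $-1/\sqrt2$: the left sides exceed $0.3$ and $1.6$, and the right sides are below $0.1$ and $1.5$. In the other embedding it fails at $1+1/\sqrt2$, where the left side exceeds $7.6$ and the right side is below $7.4$. Together with \eqref{eq:box}, this gives $|\delta|<1/\sqrt2$ and $|\bar\delta|<1+1/\sqrt2$. If $\delta\neq0$, the first inequality requires $yz<0$, which contradicts the second.

\textbf{(B) $m=3$.} Put $\delta=\gamma/2\in R$. If $t=0$, then \eqref{eq:box} reads $-1\prec\delta\preceq(8-2\sqrt3)/s$, so $\delta=0$. Otherwise it gives $-1<\delta<8.5/k$ and $-1<\bar\delta<1.6/k$ with $k\geq2$, so $\delta\in\{0,\,1+\sqrt3,\,2+\sqrt3\}$.

If $\delta=1+\sqrt3$, then $v\cdot v=4+2\sqrt3$, and by traces the only nonzero entry of $v$ is $\pm\delta$. But the non-unit $\delta$ does not divide $u\cdot v=1-t\delta$. If $\delta=2+\sqrt3$, then $k=2$ and $t=\sqrt3$. The Gram triple is then $(2,\,-2-2\sqrt3,\,6+2\sqrt3)$, which violates \eqref{eq:CS}.

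\textbf{(C) $m=5$.} If $t=1$, then $\delta=\gamma/2\in R$ satisfies $-1<\delta<1.3$ and $-1<\bar\delta<0.5$ by \eqref{eq:box}, so $\delta=0$.

In the last row, $j\geq3$ and $1\leq k\leq2j$; if $j=3$, then $k\geq2$ because $s\neq10$. Inequality \eqref{eq:CS} reads
\[
(j\gamma-1)^2\preceq(5+\sqrt5-k\gamma)(2+\gamma).
\]
In both embeddings it fails at $-1$, since $(j+1)^2\geq10+k$. It also fails at $\varphi$. Indeed, for $j=3$ the left side exceeds $14.8$ and the right side is at most $4(2+\varphi)<14.5$; for $j\geq4$ the left side exceeds $29$ and the right side is below $21$. So $\gamma,\bar\gamma\in(-1,\varphi)$, whence $\gamma\in\{0,1\}$. Finally, $\gamma=1$ would require $(j-1)^2\leq3(5-\sqrt5-k)$, which is false both for $j=3$, $k\geq2$ and for $j\geq4$.
\end{proof}

\section{Six is a lower bound asymptotically}\label{se:six}

The strategy of \cite[Subsection 8.1]{KRS} is to take a longest element of a quadratic subfield and add a square of minimal trace from outside that subfield. We minimise only the $\sqrt s$-part of the new summand. The argument then does not depend on the type of the field.

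\begin{proposition}\label{pr:plusone}
Let $F=\Q(\sqrt m)$ with $m>1$ square-free. Then $\PP(\OO_K)\geq\PP(\OO_F)+1$ for all but finitely many biquadratic fields $K\supset F$.
\end{proposition}
\begin{proof}
Fix $\beta\in\OO_F$ of length $\PP(\OO_F)$ in $\OO_F$, and a finite set $Y$ of nonzero representatives of $\frac1{4m}\OO_F$ modulo $\OO_F$. Write $K=F(\sqrt s)$ with $s$ square-free, and let $\Tr$ be the trace of $F$. By Subsection \ref{ss:types}, every element of $\OO_K$ is $y+z\sqrt s$ with $y,z\in\frac1{4m}\OO_F$. Choose $w=y_0+z_0\sqrt s\in\OO_K$ with $z_0\neq0$ and $\Tr z_0^2$ minimal. After adding an element of $\OO_F$, we may assume $y_0\in Y$.

Suppose $\beta+w^2=\sum_{i=1}^n(y_i+z_i\sqrt s)^2$ in $\OO_K$, and put $\delta=z_0^2-\sum_{i=1}^nz_i^2$. Then
\[
\sum_{i=1}^ny_iz_i=y_0z_0\neq0,\qquad s\delta=\sum_{i=1}^ny_i^2-\beta-y_0^2.
\]
By the first equation some $z_i$ with $i\geq1$ is nonzero, so $\Tr\delta\leq0$ by minimality. By the second, both conjugates of $s\delta$ are bounded below independently of $K$. Their sum is at most $0$, so they are bounded above as well. Since $16m^2\delta\in\OO_F$, it follows that $\delta=0$ once $s$ is large enough.

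Minimality now shows that exactly one of $z_1,\dots,z_n$ is nonzero. Up to order and sign, it is $z_1=z_0$, and the first equation gives $y_1=y_0$. The other $n-1$ summands lie in $\OO_F$ and represent $\beta$, so $n\geq\PP(\OO_F)+1$.
\end{proof}

\end{document}
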